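\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Dd}{D_{\rm deg}}
\newcommand{\dd}{\delta_{\rm deg}}

\begin{document}

\title[Discriminants and non-extremal strata]{Discriminants, big divisors and non-extremal strata of $k$-differentials}
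\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Chen proved that merging two zeros of an abelian or quadratic differential gives an extremal effective divisor in the closure of a stratum, and asked whether this remains true for $k$-differentials with $k>2$. We show that the answer is negative for every $k\geq 3$: in genus two, the divisor of holomorphic $k$-differentials with a double zero is big. For $k\geq 4$ we prove bigness in every genus for differentials of finite area with enough poles. In genus $g\geq 2$ one pole is enough if $k\geq 4g-2$. Both results come from a study of the discriminant of a $k$-differential on a stable curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $k$-th Hodge bundle}

We work over $\mathbb C$, and divisor classes have rational coefficients. Let $\Mb_{g,s}$ be the moduli stack of stable curves of genus $g$ with $s$ marked points. Let $\pi:\Cb_{g,s}\to\Mb_{g,s}$ be its universal curve, with relative dualizing sheaf $\omega$ and sections $p_1,\dots,p_s$. Put $P=p_1+\dots+p_s$.

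\begin{definition}
For $k\geq 2$ the \emph{$k$-th Hodge bundle} over $\Mb_{g,s}$ is
$$
\Omega^{(k)}_{g,s}=\pi_*\bigl(\omega^{\otimes k}((k-1)P)\bigr).
$$
\end{definition}

On a smooth curve, its elements are the $k$-differentials of finite flat area that are holomorphic away from the marked points. For $s=0$ these are the holomorphic $k$-differentials. For $k=2$ they are the quadratic differentials with at most simple poles at the marked points.

We use the following classes on $\Mb_{g,s}$, and the same letters for their pull-backs:
\begin{itemize}
\item the Hodge class $\lambda$ and the class $\delta$ of the total boundary;
\item the cotangent classes $\psi_1,\dots,\psi_s$ and their sum $\psi$;
\item the class $\kappa=\pi_*\bigl(c_1(\omega(P))^2\bigr)=12\lambda-\delta+\psi$, which is ample by \cite{Co}.
\end{itemize}

\subsection{Strata and merging divisors}\label{sec:strata}

The space $\PP\Omega^{(k)}_{g,s}$ of lines in the Hodge bundle is stratified, over the locus of smooth curves, by the orders of the zeros and poles. The zeros are not labeled. Merging two zeros gives a divisor in the closure of a stratum. One calls the stratification \emph{extremal} if the divisors obtained in this way span extremal rays of the pseudo-effective cones of these closures. Disconnected strata are treated one component at a time.

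For abelian differentials, Gheorghita \cite{Gh} proved that the divisor of differentials with a double zero is extremal. Chen \cite[Theorem 1.5]{Ch} then proved that the entire stratification is extremal, both for abelian differentials and for quadratic differentials with at most simple poles. These proofs use Teichm\"uller curves, which are available only for $k\leq 2$. Chen asked whether the stratification of the $k$-th Hodge bundle is extremal for $k>2$ \cite[Remark 5.2]{Ch}.

To answer this question it suffices to look at strata whose zeros are all simple. From now on we fix integers $k$ and $j$ such that
\begin{equation}\label{standing}
k\geq 3,\qquad k/2<j<k,\qquad s\geq 4\ \text{ if } g=0,\qquad js\geq 3\ \text{ if } g=1.
\end{equation}
The value of $j$ plays no role when $s=0$. Put
$$
\Lc=\omega^{\otimes k}(jP),\qquad N=k(2g-2)+js,\qquad \Omega=\pi_*\Lc .
$$
By Lemma~\ref{lem:free} below, $\Omega$ is a subbundle of $\Omega^{(k)}_{g,s}$. It is the whole Hodge bundle when $j=k-1$. Its projectivization
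$$
\nu:X=\PP\Omega\longrightarrow\Mb_{g,s}
$$
is the closure of the stratum $X^{\rm simp}$ of differentials with $N$ simple zeros and $s$ poles of order $j$. We write $h=c_1(\Oc_X(1))$.

\begin{definition}
We denote by $\Dd\subset X$ the closure of the stratum obtained from $X^{\rm simp}$ by merging two zeros, and by $\dd$ its class.
\end{definition}

The stack $X$ is smooth and $\Dd$ is an irreducible divisor (Lemma~\ref{lem:dual}). So no convention about singular or disconnected strata affects the statements below.

\subsection{Statement of the results}

A class is \emph{big} if it is the sum of an ample class and an effective class. Such a class lies in the interior of the pseudo-effective cone. Since $X$ has Picard number at least two, a big divisor on $X$ is neither extremal nor rigid.

Our first theorem concerns holomorphic differentials.

\begin{theorem}\label{th:two}
For every $k\geq3$, the divisor $\Dd$ of holomorphic $k$-differentials with a double zero is big in $\PP\Omega^{(k)}_{2,0}$.
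\end{theorem}

The second theorem shows that this is not confined to low genus.

\begin{theorem}\label{th:poles}
Assume \eqref{standing} and $s\geq1$. Put $c=2j(j+1)-k(k+1)$. The divisor $\Dd$ is big in $X$ in each of the following cases:
\begin{enumerate}
\item[(i)] $g=0$ and $c\geq 0$;
\item[(ii)] $g=1$ and $c>0$;
\item[(iii)] $g\geq2$ and $cs\geq 4(k-j)(2k+1)(g-1)$;
\item[(iv)] $g\geq 2$, $s=1$ and $j(j+1)>2(k-j)(2k+1)(g-1)$.
\end{enumerate}
If $g=1$ and $c=0$, then $\Dd$ is not extremal.
\end{theorem}

For $j=k-1$ we have $c=k(k-3)$, and we obtain the answer to Chen's question.

\begin{corollary}\label{cor:main}
For every $k\geq3$ the stratification of the $k$-th Hodge bundle fails to be extremal. For $k=3$ it fails in genus $0$, $1$ and $2$. For $k\geq4$ it fails in every genus.

More precisely, fix $g\geq2$. Then $\Dd\subset\PP\Omega^{(k)}_{g,s}$ is big for all but finitely many pairs $(k,s)$ with $k\geq4$ and $s\geq1$. It is big whenever $k\geq4$ and $s\geq9(g-1)$, and whenever $s=1$ and $k\geq4g-2$.
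\end{corollary}

For $k\leq2$, the closure of a Teichm\"uller curve in a stratum with simple zeros is a complete curve that misses the double zero divisor. In the range of Theorem~\ref{th:poles} no curve has this property.

\begin{corollary}\label{cor:curves}
In cases {\rm (i)--(iv)} of Theorem~\ref{th:poles}, every irreducible complete curve in $X$ that meets $X^{\rm simp}$ also meets $\Dd$.
\end{corollary}

\begin{remark}
We do not classify the merging divisors that are extremal. In particular, for $g\geq3$ our arguments do not decide whether $\Dd$ is extremal when $s=0$ or when $k=3$.
\end{remark}

\subsection{Strategy of the proof}

We realize $\Dd$ as the zero divisor of a discriminant. This is a polynomial on the fibers of $\Omega$, with values in a line bundle on $\Mb_{g,s}$, of degree
$$
d=2N+2g-2=(2k+1)(2g-2)+2js .
$$
Its construction gives the relation
\begin{equation}\label{class}
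\dd=d\,h+k(k+1)\kappa-(k-j)(k-j+1)\psi .
\end{equation}
For $s=0$ this relation is due to Korotkin, Sauvaget and Zograf \cite{KSZ}, after work of Korotkin and Zograf on abelian and quadratic differentials \cite{KZ1,KZ2}. In \cite{KSZ} it is obtained both from the Bergman tau function and from the vanishing of a differential and its derivative on the universal curve. We adapt the latter method to differentials with poles. We also need the fact that the discriminant vanishes on differentials that have a zero at a node.

We then produce other effective divisors in the class $\dd$ in two ways.
\begin{itemize}
\item In genus two the hyperelliptic involution splits $\Omega$ into two eigenbundles. The discriminants of the two components of a differential are sections of $\Oc(\Dd)$. Their product vanishes on the whole boundary.
\item When there are poles, the leading coefficient at a pole is a linear form on $\Omega$. We use its zero divisor to eliminate $h$ from \eqref{class}. The remaining class comes from $\Mb_{g,s}$, and it is big in cases (i)--(iv).
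\end{itemize}

\medskip
\noindent{\bf Plan of the paper.} Section~\ref{sec:disc} constructs the discriminant and proves \eqref{class}. Theorem~\ref{th:two} is proved in Section~\ref{sec:two}. Theorem~\ref{th:poles} and the two corollaries are proved in Section~\ref{sec:poles}.

\section{Discriminant of a $k$-differential}\label{sec:disc}

\subsection{Sections of $\Lc$ on stable curves}

Throughout, a zero of a differential $w$ means a zero of $w$ as a section of $\Lc$. For example, $w$ vanishes at a node when its poles on the two branches have order less than $k$.

\begin{lemma}\label{lem:free}
On every stable pointed curve $C$ we have $H^1(C,\Lc)=0$, and $\Lc$ has no base points. A general section of $\Lc$ has only simple zeros, and none of them is a node or a marked point.
\end{lemma}

\begin{proof}
Write $\Lc=\omega_C\otimes\Nc$ with $\Nc=\omega_C^{\otimes(k-1)}(jP)$. We first check that $\Nc$ has degree at least $2$ on each component $Y$ of $C$.
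\begin{itemize}
\item If $\deg\omega_C|_Y\geq1$, the degree is at least $k-1\geq2$.
\item If $\deg\omega_C|_Y=0$, then $Y$ carries a marked point, and the degree is at least $j\geq2$.
\item If $\deg\omega_C|_Y=-1$, then $Y$ carries at least two marked points, and the degree is at least $2j-k+1\geq2$.
\item If $\deg\omega_C|_Y=-2$, then $Y=C$ and $s\geq4$, and the degree is at least $4j-2k+2\geq2$.
\end{itemize}

By Serre duality, $H^1(C,\omega_C\otimes\Nc')=0$ for any line bundle $\Nc'$ of positive degree on every component. Taking $\Nc'=\Nc$ gives $H^1(C,\Lc)=0$. Taking $\Nc'=\Nc(-x)$ shows that a smooth point $x$ is not a base point.

Let $x$ be a node, with ideal sheaf $\mathfrak m_x$, and let $n:\widetilde C\to C$ be the normalization at $x$. Then $\Lc\otimes\mathfrak m_x=n_*(\omega_{\widetilde C}\otimes n^*\Nc)$. The first cohomology of this sheaf vanishes for the same reason, so $x$ is not a base point. The last assertion now follows from Bertini's theorem.
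\end{proof}

In particular, $\Omega$ is a vector bundle with fibers $H^0(C,\Lc)$. These fibers inject into those of $\Omega^{(k)}_{g,s}$, and $X^{\rm simp}$ is dense in $X$.

\begin{lemma}\label{lem:dual}
The locus $\Dd$ is an irreducible divisor. Over $\M_{g,s}$ it consists of all the sections of $\Lc$ that have a multiple zero.
\end{lemma}

\begin{proof}
Conditions \eqref{standing} give $N\geq2g+1$ and $N-g\geq2$. So $\Lc$ embeds each smooth curve $C$ as a nondegenerate curve in $\PP^{N-g}$. The sections with a multiple zero form the dual variety of $C$. This is an irreducible hypersurface, and it is not a hyperplane.

By the biduality theorem \cite[Chapter 1]{GKZ}, a general tangent hyperplane is tangent at just one point. The contact there has order two, because $C$ has only finitely many inflection points. This hyperplane contains no marked point, because the dual variety is not a hyperplane. Hence the stratum defining $\Dd$ is dense in the locus of sections with a multiple zero.

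That locus is irreducible, since it is the image of the projective bundle with fibers $\PP H^0(C,\Lc(-2x))$ over the universal smooth curve.
\end{proof}

\subsection{Construction of the discriminant}

Let $X^\circ\subset X$ be the open substack of pairs $(C,w)$ such that $w$ does not vanish identically on any component of $C$. Its complement lies over the boundary of $\Mb_{g,s}$. The preimage in $X$ of each irreducible boundary divisor is irreducible, and it meets $X^\circ$ by Lemma~\ref{lem:free}. Therefore $X\setminus X^\circ$ has codimension at least two.

\begin{proposition}\label{pr:disc}
There are a line bundle $\mathcal A$ on $\Mb_{g,s}$ and a section
$$
\Disc\in H^0\bigl(X,\Oc_X(d)\otimes\nu^*\mathcal A\bigr)
=H^0\bigl(\Mb_{g,s},\operatorname{Sym}^d\Omega^\vee\otimes\mathcal A\bigr)
$$
with the following properties.
\begin{enumerate}
\item[(a)] For $(C,w)\in X^\circ$, we have $\Disc(w)=0$ if and only if $w$ has a multiple zero at a smooth point or vanishes at a node.
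\item[(b)] The divisor of $\Disc$ is $\Dd$.
\item[(c)] $c_1(\mathcal A)=k(k+1)\kappa-(k-j)(k-j+1)\psi$.
\end{enumerate}
In particular, Formula \eqref{class} holds.
\end{proposition}

\begin{proof}
On the universal curve over $X^\circ$, the line bundle $M=\Lc\otimes\Oc_X(1)$ has a tautological section $w$. Its zero scheme $Z$ is a relative effective Cartier divisor, so it is finite and flat over $X^\circ$.

Write $w=\phi\, e$ in a local frame $e$ of $M$. Take the relative differential $d\phi$ and map it to $\omega$ by the natural morphism from relative K\"ahler differentials. The restriction of $d\phi\otimes e$ to $Z$ does not depend on the frame. We obtain a section $dw$ of $(M\otimes\omega)|_Z$, and we define
$$
\Disc=\operatorname{Nm}_{Z/X^\circ}(dw).
$$
Since $X$ is smooth and $X\setminus X^\circ$ has codimension at least two, the norm line bundle and its section $\Disc$ extend uniquely to $X$.

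\medskip
\noindent{\it The class.} The first Chern class of the norm of a line bundle is the push-forward of its first Chern class. As $[Z]=c_1(M)$, our line bundle has class $\pi_*\bigl(c_1(M)\,c_1(M\otimes\omega)\bigr)$. With $K=c_1(\omega(P))$ we have
$$
c_1(M)=h+kK-(k-j)P,\qquad c_1(M\otimes\omega)=h+(k+1)K-(k-j+1)P.
$$
These two classes have degrees $N$ and $N+2g-2$ on the fibers of $\pi$. Moreover
$$
\pi_*(K^2)=\kappa,\qquad K\cdot P=0,\qquad \pi_*(P^2)=-\psi .
$$
Multiplying and pushing forward gives the right-hand side of \eqref{class}. A line bundle of degree $d$ on the fibers of $\nu$ has the form $\Oc_X(d)\otimes\nu^*\mathcal A$. This proves (c).

\medskip
\noindent{\it The zero locus.} The norm vanishes at $(C,w)$ exactly when $dw$ vanishes at some point of $Z\cap C$. At a smooth point of $C$ this means that the zero of $w$ is multiple. At a node $x$, the K\"ahler differentials map into $\mathfrak m_x\,\omega_C$. So $dw$ vanishes at every node that lies in $Z$. This proves (a).

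By (a) and Lemma~\ref{lem:free}, $\Disc$ does not vanish identically on any boundary divisor of $X$. By Lemma~\ref{lem:dual}, its divisor is therefore a positive multiple of $\Dd$.

\medskip
\noindent{\it The multiplicity.} Let $(C,w_0)$ be a general point of $\Dd$, with double zero $x$. Choose a section $w_1$ with $w_1(x)\neq0$, and a coordinate $\zeta$ at $x$ such that $w_0/w_1=\zeta^2$. Along the pencil $w=w_0-aw_1$, the scheme $Z$ is given near $x$ by $\zeta^2=a$, and $dw=2\zeta\,d\zeta\otimes w_1$. The norm of $2\zeta$ is $-4a$. The other zeros are simple and contribute units. So $\Disc$ has a simple zero at $a=0$, which proves (b).
\end{proof}

\subsection{A criterion for bigness}

\begin{lemma}\label{lem:big}
Let $G$ be an effective $\mathbb Q$-divisor on $X$ of positive degree on the fibers of $\nu$. If $A$ is a big class on $\Mb_{g,s}$, then $G+\nu^*A$ is big.
\end{lemma}

\begin{proof}
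Write $A=A_0+A_1$ with $A_0$ ample and $A_1$ effective. The divisor $G$ is relatively ample, so $\varepsilon G+\nu^*A_0$ is ample for small rational $\varepsilon>0$. The remainder $(1-\varepsilon)G+\nu^*A_1$ is effective.
\end{proof}

\section{Holomorphic differentials in genus two}\label{sec:two}

In this section $g=2$, $s=0$ and $k\geq3$. Let $\Delta_0$ and $\Delta_1$ be the boundary divisors of $\Mb_2$ whose general curves are, respectively, irreducible and reducible. We denote their classes by $\delta_0$ and $\delta_1$.

\subsection{Eigenbundles of the hyperelliptic involution}

The hyperelliptic involution $\iota$ extends to the universal curve over $\Mb_2$. It gives a decomposition into subbundles
$$
\Omega=\Omega'\oplus\Omega'',
$$
where $\iota^*$ acts by $(-1)^k$ on $\Omega'$ and by $(-1)^{k+1}$ on $\Omega''$. We write $w=w'+w''$ accordingly.

Consider a smooth or irreducible nodal curve $y^2=f(x)$ with $\deg f=6$. The two components of a differential on it are
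\begin{equation}\label{eigen}
w'=a(x)\Bigl(\frac{dx}{y}\Bigr)^{k},\qquad
w''=b(x)\,y\,\Bigl(\frac{dx}{y}\Bigr)^{k},
\end{equation}
where $\deg a\leq k$ and $\deg b\leq k-3$. Thus the ranks of $\Omega'$ and $\Omega''$ are $k+1$ and $k-2$. The hypothesis $k\geq3$ is what makes $\Omega''$ nonzero.

The projections onto the two summands are endomorphisms of $\Omega$. Hence
$$
\Disc'(w)=\Disc(w'),\qquad \Disc''(w)=\Disc(w'')
$$
are again sections of $\operatorname{Sym}^d\Omega^\vee\otimes\mathcal A$, that is, of $\Oc_X(\Dd)$.

\begin{lemma}\label{lem:nonzero}
The sections $\Disc'$ and $\Disc''$ are nonzero.
\end{lemma}

\begin{proof}
Take a smooth curve and general polynomials $a$ and $b$ in \eqref{eigen}. Then $w'$ vanishes at the $2k$ distinct points over the roots of $a$. The differential $w''$ vanishes at the six Weierstrass points and at the $2k-6$ points over the roots of $b$, and these points are distinct. Since $N=2k$, all the zeros are simple in both cases. We conclude by Proposition~\ref{pr:disc}(a).
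\end{proof}

\subsection{Behavior along the boundary}

\begin{lemma}\label{lem:boundary}
The product $\Disc'\cdot\Disc''$ vanishes on $\nu^{-1}(\Delta_0)$ and on $\nu^{-1}(\Delta_1)$.
\end{lemma}

\begin{proof}
A general curve in $\Delta_0$ is $y^2=f(x)$, where $f$ has one double root. At the node, $dx/y$ generates the dualizing sheaf and $y$ vanishes. By \eqref{eigen}, every $w''$ vanishes at the node. The curve is irreducible, so every nonzero $w''$ defines a point of $X^\circ$. Proposition~\ref{pr:disc}(a) shows that $\Disc''$ vanishes on $\nu^{-1}(\Delta_0)$.

A general curve in $\Delta_1$ is a union of two elliptic curves glued at their origins. The involution acts by $z_i\mapsto-z_i$ in flat coordinates $z_1,z_2$ on the two components. The fiber of $\omega^{\otimes k}$ at the node is generated by $(dz_1/z_1)^k$, so $\iota$ acts trivially on this fiber. Hence every anti-invariant $k$-differential vanishes at the node.

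Some anti-invariant differential is nonzero on both components. For odd $k$, take $(dz_i)^k$ on the $i$-th component. For even $k\geq4$, take $\wp'(z_i)(dz_i)^k$, where $\wp$ is the Weierstrass function of that component. In both cases the poles at the origins have order less than $k$, so the two pieces glue.

A general anti-invariant differential therefore lies in $X^\circ$. By Proposition~\ref{pr:disc}(a), $\Disc$ vanishes identically on the anti-invariant subspace. This subspace is the fiber of $\Omega'$ for odd $k$ and of $\Omega''$ for even $k$. So one of the two factors vanishes on $\nu^{-1}(\Delta_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:two}}

By Lemmas~\ref{lem:nonzero} and~\ref{lem:boundary}, the divisor of $\Disc'\cdot\Disc''$ gives a relation
$$
2\dd=[G]+\delta_0+\delta_1,
$$
where $G$ is effective. The degree of $G$ on the fibers of $\nu$ is $2d>0$.

On $\Mb_2$ one has $10\lambda=\delta_0+2\delta_1$ (see \cite{AC}). So the ample class $\kappa$ equals $\frac15\delta_0+\frac75\delta_1$, and
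$$
\delta_0+\delta_1=\tfrac57\kappa+\tfrac67\delta_0
$$
is big. By Lemma~\ref{lem:big}, $\dd$ is big. \qed

\begin{remark}
For $k=3$ the failure of extremality can be written in one line. The bundle $\Omega''$ has rank one, so $T=\PP\Omega'$ is a divisor in $X$. Up to a unit, the discriminant of $y\,(dx/y)^3$ is the discriminant of $f$, which vanishes simply along $\Delta_0$. On a general curve of $\Delta_1$, a generator of $\Omega''$ restricts to nonzero multiples of $\wp'(z_i)(dz_i)^3$, and its discriminant is nonzero. Since $d=14$, the divisor of $\Disc''$ gives
$$
\dd=14\,[T]+\delta_0 .
$$
\end{remark}

\section{Differentials with poles}\label{sec:poles}

In this section $s\geq1$ and the genus is arbitrary.

\subsection{A relation in the Picard group}

Evaluation at the $i$-th marked point is a map $\Omega\to p_i^*\Lc$. It is surjective by Lemma~\ref{lem:free}. The projectivization of its kernel is a divisor $R_i\subset X$, along which a zero runs into the $i$-th pole. The line bundle $p_i^*\Lc$ has class $(k-j)\psi_i$, so
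$$
[R_i]=h+(k-j)\psi_i .
$$

\begin{proposition}\label{pr:relation}
In the rational Picard group of $X$ we have
\begin{equation}\label{relation}
\dd=\frac ds\sum_{i=1}^s[R_i]+k(k+1)\,A,\qquad A=12\lambda-\delta+u\,\psi,
\end{equation}
where
\begin{equation}\label{defu}
u=\frac{1}{k(k+1)}\left(j(j+1)-\frac{2(k-j)(2k+1)(g-1)}{s}\right).
\end{equation}
\end{proposition}

\begin{proof}
Substitute $h=\frac1s\sum_i[R_i]-\frac{k-j}{s}\psi$ and $\kappa=12\lambda-\delta+\psi$ into \eqref{class}. The coefficient of $\psi$ becomes
$$
k(k+1)-(k-j)(k-j+1)-(k-j)\Bigl(2j+\frac{(2k+1)(2g-2)}{s}\Bigr).
$$
This equals $k(k+1)u$, because $k(k+1)-(k-j)(k+j+1)=j(j+1)$.
\end{proof}

\subsection{Positivity of the class $A$}

For $S\subset\{1,\dots,s\}$ with $|S|\geq2$, let $\delta_{0,S}$ be the class of the divisor of curves with a rational tail carrying the points labeled by $S$. We use the standard relations among divisor classes in genus $0$ and $1$, and their pull-back formulas under forgetful maps; see \cite[Sections 2 and 3]{AC}. Each relation is recalled where it is needed.

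\begin{lemma}\label{lem:positive}
In cases {\rm (i)--(iv)} of Theorem~\ref{th:poles} we can write $A=Q+B$, where
\begin{itemize}
\item $Q$ is nef and big, and has positive degree on every irreducible complete curve that meets $\M_{g,s}$;
\item $B$ is a nonnegative combination of boundary divisors.
\end{itemize}
In particular, $A$ is big.
\end{lemma}

\begin{proof}
For $g\leq1$ the boundary classes span the Picard group. It is then enough to write $A$ as a combination of all of them with strictly positive coefficients. Indeed, we may then take $Q=\varepsilon\kappa$ with $\varepsilon>0$ small.

\medskip
\noindent{\it Genus zero.} For $2\leq m\leq s/2$, let $B_m$ be the sum of the boundary divisors that separate $m$ marked points from the others. We have $\lambda=0$ and $\psi=\sum_m\frac{m(s-m)}{s-1}B_m$. Therefore
$$
A=\sum_m\Bigl(u\,\frac{m(s-m)}{s-1}-1\Bigr)B_m .
$$
Since $m(s-m)\geq2(s-2)$, all the coefficients are positive once $u>\frac{s-1}{2(s-2)}$.

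Put $v=\frac{(k-j)(k+j+1)}{k(k+1)}$. The assumption $c\geq0$ says that $v\leq\frac12$. From \eqref{defu} and $2k+1>k+j+1$ we get
$$
1-u<v\Bigl(1-\frac2s\Bigr)\leq\frac12-\frac1s .
$$
As $s\geq4$, this gives
$$
u>\frac12+\frac1s\geq\frac12+\frac1{2(s-2)}=\frac{s-1}{2(s-2)} .
$$

\medskip
\noindent{\it Genus one.} Let $\delta_{\rm irr}$ be the class of the divisor of curves with a nonseparating node. We have $12\lambda=\delta_{\rm irr}$ and $\psi_i=\lambda+\sum_{S\ni i}\delta_{0,S}$. Therefore
\begin{equation}\label{genusone}
A=\frac{us}{12}\,\delta_{\rm irr}+\sum_{|S|\geq2}\bigl(u|S|-1\bigr)\delta_{0,S}.
\end{equation}
The assumption $c>0$ says that $u>\frac12$, so all the coefficients are positive.

\medskip
\noindent{\it Genus at least two.} Let $\Cb_g^{\,s}$ be the $s$-fold fiber product of the universal curve over $\Mb_g$. Forgetting all but one marked point, in the $s$ possible ways, defines a birational morphism
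$$
\rho:\Mb_{g,s}\longrightarrow\Cb_g^{\,s}.
$$
It is an open embedding on $\M_{g,s}$. On $\Cb_g^{\,s}$, let $\kappa_g$ be the pull-back of the ample class $\kappa$ of $\Mb_g$, and let $\omega_i$ be the class of the relative dualizing sheaf of the $i$-th factor. The pull-back formulas read
$$
12\lambda-\delta=\rho^*\kappa_g-\sum_{|S|\geq2}\delta_{0,S},\qquad
\psi_i=\rho^*\omega_i+\sum_{S\ni i}\delta_{0,S}.
$$
Hence $A=Q+B$ with
$$
Q=\rho^*\Bigl(\kappa_g+u\sum_{i=1}^s\omega_i\Bigr),\qquad
B=\sum_{|S|\geq2}\bigl(u|S|-1\bigr)\delta_{0,S}.
$$

The inequality in (iii) is equivalent to $u\geq\frac12$, so $B$ is effective in that case. The inequality in (iv) is equivalent to $u>0$, and there $B=0$ because $s=1$. In both cases $u>0$.

The class $\sum_i\omega_i$ is relatively ample over $\Mb_g$. So $\kappa_g+\varepsilon\sum_i\omega_i$ is ample for small $\varepsilon>0$. Each $\omega_i$ is nef by Arakelov's theorem \cite[Theorem 6.33]{HM}. It follows that $\kappa_g+u\sum_i\omega_i$ is ample for every $u>0$. Thus $Q$ is nef and big. It is positive on the curves that meet $\M_{g,s}$, since $\rho$ contracts none of them.
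\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:poles}]
In cases (i)--(iv) the class $A$ is big by Lemma~\ref{lem:positive}. Apply Lemma~\ref{lem:big} to \eqref{relation}, with $G=\frac ds\sum_iR_i$.

Now let $g=1$ and $c=0$. Then $u=\frac12$, and \eqref{genusone} shows that $A$ is effective and nonzero. So \eqref{relation} writes $\dd$ as a sum of two nonzero effective classes. They are not proportional, since the first has positive degree on the fibers of $\nu$ and the second has degree zero. Hence $\Dd$ is not extremal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $j=k-1$, so that $X=\PP\Omega^{(k)}_{g,s}$ and $c=k(k-3)\geq0$. For every $k\geq3$, Theorem~\ref{th:poles} gives a non-extremal merging divisor when $g=0$, $s\geq4$ and when $g=1$, $s\geq2$. Theorem~\ref{th:two} gives one when $g=2$, $s=0$.

For $g\geq2$ and $k\geq4$, condition (iii) becomes
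$$
s\geq\frac{4(2k+1)}{k(k-3)}\,(g-1).
$$
The fraction equals $9$ for $k=4$ and decreases to $0$ as $k$ grows. So the condition holds whenever $s\geq9(g-1)$, and it fails for only finitely many pairs $(k,s)$ with $s\geq1$.

Condition (iv) becomes $\frac{k(k-1)}{2k+1}>2(g-1)$. The left side increases with $k$. The inequality holds for $k=4g-2$, since
$$
(4g-2)(4g-3)-2(8g-3)(g-1)=2g>0 .
$$
It therefore holds for all $k\geq4g-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Let $\Gamma\subset X$ be an irreducible complete curve that meets $X^{\rm simp}$. If $\Gamma$ lies in a fiber of $\nu$, then $\dd\cdot\Gamma=d\,h\cdot\Gamma>0$.

Otherwise $\nu(\Gamma)$ is a curve that meets $\M_{g,s}$, so $Q\cdot\Gamma>0$ by Lemma~\ref{lem:positive}. The curve $\Gamma$ is not contained in any $R_i$ or in any boundary divisor. Hence $R_i\cdot\Gamma\geq0$ and $B\cdot\Gamma\geq0$, and \eqref{relation} gives $\dd\cdot\Gamma>0$. In both cases $\Gamma$ meets $\Dd$.
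\end{proof}

\end{document}
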